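\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\numberwithin{equation}{section}
\newcommand{\C}{\mathbb{C}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\g}{\mathfrak{g}}
\newcommand{\fsl}{\mathfrak{sl}}
\newcommand{\fsp}{\mathfrak{sp}}
\newcommand{\tA}{\tilde{A}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\HH}{\mathcal{H}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bH}{\underline{H}}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\id}{Id}

\begin{document}

\title{Approximate Representations of Weyl Algebras and Lie Algebras}
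\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Two complex $N\times N$ matrices never satisfy $XY-YX=\id$, but they can satisfy this relation up to an error of rank one, however large $N$ is. Such pairs, taken up to conjugation, form the Calogero-Moser space $\mathcal C_N$ (see \cite{W}), and the union of these spaces parametrizes the ideal classes of the first Weyl algebra $A_1$ (see \cite{BW1,BW2}). Berest and Chalykh \cite{BC} explained this correspondence by treating $(X,Y)$ as a finite-dimensional ``non-associative representation'' of $A_1$. It takes the place of the finite-dimensional modules over $\C[x,y]$, which do not survive quantization.

Such objects make sense for other algebras. An \emph{approximate representation of defect at most $r$} of the Weyl algebra $A_n$, or of a Lie algebra $\g$, is a collection of matrices that satisfies the commutation relations up to errors of rank at most $r$. The Calogero-Moser matrices show that an approximate representation of defect $1$ may be arbitrarily far from a true one. We ask: \emph{For which algebras does this happen, and when is the distance to a true representation controlled by the defect alone?}

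For the Weyl algebras there are three different answers. Let $\delta_n(N)$ be the smallest defect of an $N$-dimensional approximate representation of $A_n$, so that $\delta_1(N)=1$. We prove that for large $N$
\begin{align}
c\,(\log\log N)^{1/2}\ \le\ &\delta_2(N)\ \le\ C\,(\log N)^2, \label{i1}\\
N^{c}\ \le\ &\delta_n(N)\ \le\ C\,N^{1-1/\lceil n/2\rceil}(\log N)^2 \qquad (n\ge 3), \label{i2}
\end{align}
with positive constants independent of $N$. Thus a sequence of Calogero-Moser spaces, with fixed defect and growing dimension, exists only for $n=1$. The case $n=2$ is a borderline one. Truncating the module $\C[x_1,x_2]$ gives a defect of order $\sqrt N$, and one might expect this to be optimal. In fact, four matrices of size $e^{c\sqrt r}$ can satisfy the canonical commutation relations up to rank $r$. With six matrices, the size is at most a power of $r$.

The lower bound in \eqref{i2} is a case of a general stability theorem (Theorem~\ref{T1}), which also applies to algebras that do have finite-dimensional modules. For semisimple Lie algebras it leads to the following classification (Theorem~\ref{T4}).

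\begin{quote}
\emph{Let $\g$ be a complex semisimple Lie algebra with no factor $\fsl_2$, $\fsl_3$ or $\fsp_4$. Then every linear map $\g\to\End(V)$ that preserves brackets up to rank $r\ge2$ is within rank $r^C$ of a true representation. Here $C$ depends only on $\g$, and not on the finite-dimensional space $V$. The conclusion is false for every other semisimple Lie algebra.}
\end{quote}

The reason for these results is geometric. It is known from \cite{LeB,KKO,BW2} and from the appendix to \cite{BC} that Calogero-Moser matrices act on the cohomology of a sheaf on a quantum projective plane, and that their defect comes from the line at infinity. We show that every approximate representation is the cohomology of a \emph{complex} on a quantum projective space, whose restriction to infinity is bounded in terms of the defect. Now, a hyperplane section controls the cohomology of a complex, apart from contributions of points, curves and surfaces. This is the principle behind the Enriques-Severi-Zariski lemma. Points correspond to true representations. For $A_n$ with $n\ge 3$, and for the Lie algebras above, curves and surfaces are excluded by Gabber's theorem. The algebras $A_2$, $\fsl_3$ and $\fsp_4$ do act on surfaces, and our examples are the first cohomology groups of line bundles on them.

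Stability in the rank metric has mostly been studied with ranks divided by $\dim V$ (see \cite{EG}). In that setting the known results on semisimple Lie algebras are negative. Bauer, Blachar and Greenfeld \cite{BBG} and Bachner \cite{Ba} constructed, for every such algebra, approximate representations of defect $o(\dim V)$ whose distance from true ones is proportional to $\dim V$. Hence our bound $r^C$ cannot be replaced by a linear one. Bounds independent of the dimension were studied by Kazhdan and Ziegler \cite{KZ} for approximately additive maps, and in \cite{KP,PR} for almost invariant subspaces. We know of no earlier bound of this kind for a semisimple Lie algebra. For $n\ge2$, the only earlier estimates of $\delta_n$ that we know are the elementary ones, $1\le\delta_n(N)\le CN^{1-1/n}$.

Section~\ref{S2} contains the definitions and the results that we quote. Sections~\ref{S3} and \ref{S4} prove the stability theorem. The upper bounds in \eqref{i1} and \eqref{i2} are proved in Section~\ref{S5}, and the lower bound in \eqref{i1} in Section~\ref{S6}; these two sections use only Definition~\ref{D1}. Section~\ref{S7} treats semisimple Lie algebras and lists what remains open.

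\section{Approximate Representations}\label{S2}

In this section we define the objects of the paper and recall the facts about noncommutative projective spaces that will be needed. The ground field is $\C$.

\subsection{Definitions}
Let $\g$ be a vector space of finite dimension $m\ge2$. We treat two cases together.
\begin{itemize}
\item[(L)] $\g$ is a Lie algebra with bracket $\{a,b\}\in\g$. We set $e:=1$.
\item[(W)] $m=2n$, and $\g$ has a symplectic form $\{a,b\}\in\C$. We set $e:=2$.
\end{itemize}
Let $A$ be the algebra generated by $\g$ with relations $ab-ba=\{a,b\}$. Thus $A$ is the enveloping algebra $U(\g)$ or the Weyl algebra $A_n$.

\begin{definition}\label{D1}
An \emph{approximate representation} of $A$ is a linear map $\rho:\g\to\End(V)$ with $\dim V<\infty$. We extend $\rho$ to a unital homomorphism of the tensor algebra of $\g$. The \emph{curvature} of $\rho$ is
$$
\Omega(a,b):=[\rho(a),\rho(b)]-\rho(\{a,b\}),\qquad a,b\in\g,
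$$
and its \emph{defect} is the maximum of $\rk\Omega(a,b)$.
\end{definition}

\begin{definition}\label{D2}
We say that $\rho$ is \emph{$R$-close} to a representation $\pi:A\to\End(U)$ if there is a linear map $\phi:V\to U$ such that
$$
\dim\Ker\phi\le R,\qquad \dim\Coker\phi\le R,\qquad \rk(\phi\rho(a)-\pi(a)\phi)\le R\quad(a\in\g).
$$
The algebra $A$ is \emph{polynomially stable} if there is a constant $C$ such that, for all $r\ge2$, every approximate representation of defect at most $r$ is $r^C$-close to a representation.
\end{definition}

\noindent
We make two comments on these definitions.

1. The dimension of $U$ may differ from that of $V$ by at most $R$. This freedom is also allowed in \cite{BBG}, and is called flexibility in \cite{Ba}.

2. The only finite-dimensional module over $A_n$ is zero. In case (W), therefore, $\rho$ is $R$-close to a representation exactly when $\dim V\le R$.

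\subsection{Projective closure}\label{S2.2}
Let $\tA$ be the graded algebra generated by $\g$ and a central element $t$, all of degree $1$, with relations $ab-ba=\{a,b\}\,t^e$. The element $t$ is not a zero divisor, $\tA/(t-1)=A$, and $\tA/(t)$ is the polynomial algebra $S:=\mathrm{Sym}(\g)$. Hence $\tA$ is Noetherian and Artin-Schelter regular of global dimension $m+1$.

A \emph{sheaf on $\PP$} is an object of the category of finitely generated graded left $\tA$-modules modulo finite-dimensional ones. We write $\OO$ for the sheaf represented by $\tA$, and $\bH^p(F):=\bigoplus_k H^p(F(k))$ for the graded cohomology modules of $F$. We use the same notation for the hypercohomology of complexes, and put $h^p:=\dim H^p$. The following facts are standard (see \cite{AZ}, Sections 7 and 8, and \cite{Y}).
\begin{itemize}
\item[(P1)] $H^p(F(k))$ is finite-dimensional. It vanishes if $p>m$, or if $p>0$ and $k\gg0$.
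\item[(P2)] $\bH^0(\OO)=\tA$, and $\bH^p(\OO)=0$ for $0<p<m$. The graded dual $\bH^m(\OO)^*$ is isomorphic to the bimodule $\tA(-m-1)$, with one action twisted by a graded automorphism $\nu$ that fixes $t$.
\item[(P3)] The sheaves killed by $t$ are the coherent sheaves on the ordinary projective space $Z:=\mathrm{Proj}\,S\cong\PP^{m-1}$, and their cohomology is the usual one.
\end{itemize}
Setting $t=1$ gives an exact functor $F\mapsto F^\circ$ from sheaves to finitely generated $A$-modules. Everything said about left modules, here and in Section~\ref{S3}, holds equally for right modules.

\subsection{Involutivity}
Each $\xi\in\g^*$ defines a skew form $B_\xi$ on $\g$. It is $\xi(\{a,b\})$ in case (L), and $\{a,b\}$ in case (W). Our main hypothesis is
\begin{equation}\label{hyp}
\rk B_\xi\ge 6\qquad\text{for all } \xi\ne0 .
\end{equation}
In case (W) this says that $n\ge3$. In case (L) it says that every nonzero coadjoint orbit has dimension at least $6$.

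We use Gabber's theorem \cite{G} in two forms.
\begin{itemize}
\item[(G1)] The radical ideal in $S$ defining the characteristic variety of a finitely generated $A$-module is closed under the Poisson bracket.
\item[(G2)] Let $B$ be a flat algebra over $\C[\varepsilon]/(\varepsilon^2)$ such that $B/\varepsilon B$ is commutative and Noetherian. Let $M$ be a finitely generated $B$-module such that $\varepsilon:M/\varepsilon M\to\varepsilon M$ is bijective. Then the radical of the annihilator of $M/\varepsilon M$ in $B/\varepsilon B$ is closed under the bracket $\varepsilon^{-1}[\ ,\ ]$.
\end{itemize}

\begin{lemma}\label{L1}
Assume \eqref{hyp}. If $M$ is a finitely generated $A$-module, then $\Ext^j_A(M,A)$ is finite-dimensional for $j\ge m-2$.
\end{lemma}

\begin{proof}
The characteristic variety $Y\subset\g^*$ of $\Ext^j_A(M,A)$ has dimension at most $m-j\le2$ (see \cite{Bj}, Chapter~2). Suppose that $\dim Y>0$, and let $\xi\ne0$ be a smooth point of $Y$. By (G1), the conormal space of $Y$ at $\xi$ is isotropic for $B_\xi$. By \eqref{hyp}, it has codimension at least $3$ in $\g$. This contradicts $\dim Y\le2$.
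\end{proof}

\section{Boundedness}\label{S3}

The aim of this section is to estimate a complex on $\PP$ in terms of its restriction to $Z$. The main difficulty is that its cohomology sheaves may have $t$-torsion, whose order is not visible on $Z$.

Here and in Section~\ref{S4} we assume \eqref{hyp}, and all objects depend on an integer $r\ge2$. A number is called \emph{bounded} if its absolute value is at most $r^C$. In each statement, the exponents $C$ in the conclusion depend only on $m$ and on the exponents in the hypothesis. The statements will be composed a number of times that depends only on $m$.

\subsection{Sheaves at infinity}
For a coherent sheaf $F$ on an ordinary projective space, write $\chi(F(k))=\sum_i a_i(F)k^i$. The next lemma is due to Mumford and Kleiman (see \cite{M}, Lecture~14, and \cite{Kl}). We recall the proof to show that the estimates are polynomial in all the data.

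\begin{lemma}\label{L2}
For each $d$ there is a constant $C$ with the following property. Let $0\to K\to\OO(-l)^{\oplus s}\to Q\to0$ be exact on $\PP^d$, with $0\le l,s\le R$ and $R\ge2$.

$(a)$ If $|a_i(Q)|\le R$ for all $i>j$, then $a_j(Q)\ge -R^C$.

$(b)$ If $|a_i(Q)|\le R$ for all $i$, then $K$ and $Q$ are $R^C$-regular.
\end{lemma}

\begin{proof}
After twisting, we may assume that $l=0$. We use induction on $d$, the case $d=0$ being clear. The sequence stays exact on a general hyperplane, where the quotient has Hilbert polynomial $\chi(Q(k))-\chi(Q(k-1))$. This gives $(a)$ for $j\ge1$.

Suppose now that $|a_i(Q)|\le R$ for $i>0$. By induction, the restriction of $K$ to the hyperplane is $b$-regular, with $0\le b\le R^{C}$. By Mumford's argument, $H^p(K(k))=0$ for $p\ge2$ and $k\ge b-p$, while for $k\ge b$ the numbers $h^1(K(k))$ decrease strictly until they reach zero. Moreover,
$$
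0\le h^1(K(b))=h^0(K(b))-\chi(K(b))\le s\,h^0(\OO(b))-\chi(K(b))=\chi(Q(b)).
$$
This gives $(a)$ for $j=0$. It also shows that $K$, and hence $Q$, is $(b+\chi(Q(b))+1)$-regular.
\end{proof}

We call a coherent sheaf on $Z$ \emph{bounded} if the coefficients of its Hilbert polynomial are bounded and it is $b$-regular for some bounded $b\ge0$. Such a sheaf is a quotient of $\OO(-b)^{\oplus s}$, with $s=\chi(F(b))$ bounded.

\begin{lemma}\label{L3}
$(a)$ Let $F$ be a subsheaf (resp., a quotient) of a bounded sheaf. If $a_i(F)$ is bounded for all $i>j$, then $a_j(F)$ is bounded above (resp., below). If all $a_i(F)$ are bounded, then $F$ is bounded.

$(b)$ Boundedness is preserved by kernels, cokernels, extensions, bounded twists and the functors $\mathcal{E}xt^j(-,\OO_Z)$.

$(c)$ If $F$ and $k$ are bounded, then so is $h^p(F(k))$ for every $p$.
\end{lemma}

\begin{proof}
For quotients, $(a)$ is Lemma~\ref{L2}. A subsheaf has the form $K'/K$ with $K\subseteq K'\subseteq\OO(-b)^{\oplus s}$, and we apply Lemma~\ref{L2} to $K$ and $K'$.

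The image of a map of bounded sheaves is both a quotient and a subsheaf of a bounded sheaf. By $(a)$ and descending induction on $j$, all its coefficients $a_j$ are bounded. Hence the image, kernel and cokernel are bounded. Extensions and twists are clear.

It follows that a bounded sheaf has a resolution by sheaves $\OO(-b_i)^{\oplus s_i}$ in which $b_i$ and $s_i$ are bounded for $i\le m$. This resolution gives the statement about $\mathcal{E}xt^j$, and also $(c)$.
\end{proof}

\subsection{Torsion}
For a sheaf $F$ on $\PP$, let $F[t]$ be the kernel of $t:F\to F(1)$, and let $F/tF$ be the cokernel of $t:F(-1)\to F$. Both are sheaves on $Z$.

\begin{proposition}\label{P1}
Let $T$ be a sheaf on $\PP$ killed by some power of $t$. Suppose that $T/tT$ is a subsheaf of a bounded sheaf, and that $T[t]$ is a quotient of a bounded sheaf. Then $T/tT$ and $T[t]$ are bounded, and $h^p(T(k))$ is bounded for all $p$ and all bounded $k$.
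\end{proposition}

\begin{proof}
Let $T_s\subseteq T$ be the kernel of $t^s$, and put
$$
G_s:=(T_s+tT)/tT,\qquad Q_s:=\bigl(T_1/t^sT_{s+1}\bigr)(-1),\qquad P_s:=G_s/G_{s-1}.
$$
The $G_s$ are subsheaves of a single bounded sheaf, and the $Q_s$ are quotients of a single bounded sheaf. For $s\gg0$ they equal $G_\infty:=T/tT$ and $T[t](-1)$, respectively. The sheaf $P_s$ records the Jordan blocks of $t$ of size $s$. Multiplication by $t^{s-1}$ maps $P_s=T_s/(T_{s-1}+tT_{s+1})$ isomorphically onto $t^{s-1}T_s/t^sT_{s+1}$, raising degrees by $s-1$. So, if $p_i$ is the Hilbert polynomial of $P_i$, then
\begin{equation}\label{hp}
\chi(G_s(k))=\sum_{i=1}^s p_i(k),\qquad \chi(Q_s(k))=\sum_{i=1}^s p_i(k-i).
\end{equation}

First, we prove the following statement by descending induction on $j\ge-1$.
\begin{itemize}
\item[$(I_j)$] For $l>j$, the numbers $a_l(G_s)$ and $a_l(Q_s)$ are bounded uniformly in $s$. There is a bounded $b\ge0$ such that $\deg p_i\le j+1$ for all $i>b$.
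\end{itemize}
For $j=m-1$ there is nothing to prove. Assume $(I_j)$ with $j\ge0$. By Lemma~\ref{L3}$(a)$, there is a bounded $R$ such that $a_j(G_s)\le R$ and $a_j(Q_s)\ge-R$ for all $s$. By \eqref{hp},
\begin{equation}\label{diff}
\sum_{i=1}^s c_i=a_j(G_s)-a_j(Q_s)\le 2R,
\end{equation}
where $c_i$ is the coefficient of $k^j$ in $p_i(k)-p_i(k-i)$.

The number $c_i$ is a fixed polynomial in $i$ and in the numbers $a_l(P_i)=a_l(G_i)-a_l(G_{i-1})$ with $l>j$. Hence $R':=\sum_{i\le b}|c_i|$ is bounded. For $i>b$ we have $c_i=(j+1)\,i\,a_{j+1}(P_i)$. This is zero if $\deg p_i\le j$, and at least $i/j!$ if $\deg p_i=j+1$. Thus the left side of \eqref{diff} is at least $-R'$, and we get
$$
a_j(G_s)\ge-R-R',\qquad a_j(Q_s)\le R+R'.
$$
Also, if $i>b$ and $\deg p_i=j+1$, then \eqref{diff} gives $i\le j!\,(2R+R')$. This proves $(I_{j-1})$.

By $(I_{-1})$ and Lemma~\ref{L3}$(a)$, the sheaves $G_s$ and $Q_s$ are bounded uniformly in $s$. In particular, $T/tT$ and $T[t]$ are bounded. Moreover, there is a bounded $b$ such that $G_\infty/G_b$ has finite length $\ell$, and $\ell$ is bounded.

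Next, we bound the order of nilpotency of $t$. We have
\begin{equation}\label{layers}
t^jT/t^{j+1}T\cong(G_\infty/G_j)(-j),
\end{equation}
and multiplication by $t$ from the $j$-th layer to the next is surjective with kernel $P_{j+1}(-j)$. We claim that
\begin{equation}\label{gap}
s\ge b\ \text{ and }\ P_{s+1}=P_{s+2}=P_{s+3}=0\quad\Longrightarrow\quad t^sT=0 .
\end{equation}
Suppose not. Then $t^sT/t^{s+2e}T$ is nonzero, it has finite support in $Z$, and $t$ identifies its $2e$ successive layers. Represent it by a graded module $M$ over $B:=\tA/(t^{2e})$, and put $\varepsilon:=t^e$. The algebra $B/\varepsilon B=S[t]/(t^e)$ is commutative, and the kernel of $\varepsilon:M/\varepsilon M\to\varepsilon M$ is finite-dimensional.

Choose a homogeneous $f\in B$ of positive degree whose image in $S$ is nonzero at exactly one point $[\xi]$ of the support. Since $(\mathrm{ad}\,f)^2=0$, the powers of $f$ form an Ore set, and (G2) applies to the module $M[f^{-1}]$ over $B[f^{-1}]$. The radical ideal in (G2) is the ideal of the punctured line $\C^*\xi$. It contains the hyperplane $\Ker\xi\subset\g$, which is therefore isotropic for $B_\xi$. Thus $\rk B_\xi\le2$, contrary to \eqref{hyp}. This proves \eqref{gap}.

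At most $\ell$ of the sheaves $P_i$ with $i>b$ are nonzero, so \eqref{gap} gives $t^{b+3\ell}T=0$. Hence $T$ has a filtration of bounded length whose quotients \eqref{layers} are uniformly bounded. The last assertion now follows from Lemma~\ref{L3}$(c)$.
\end{proof}

\subsection{Complexes}
By a \emph{complex} we mean a complex of finitely generated graded $\tA$-modules with finitely many nonzero terms. We write $\HH^q(E)$ for its cohomology sheaves. Its restriction $E|_Z$ is obtained by taking a finite free resolution of $E$ and reducing it modulo $t$. There are exact sequences
\begin{equation}\label{uct}
0\to\HH^q(E)/t\HH^q(E)\to\HH^q(E|_Z)\to\HH^{q+1}(E)[t](-1)\to0 .
\end{equation}
We say that $E$ is \emph{bounded at infinity} if the sheaves $\HH^q(E|_Z)$ are bounded uniformly in $q$. We write $\tau E:=\tau_{\ge-1}\tau_{\le0}E$ for the canonical truncation of $E$ to degrees $-1$ and $0$.

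\begin{proposition}\label{P2}
Let $E$ be bounded at infinity, and let $k$ be a bounded integer.

$(a)$ If $T$ is the $t$-torsion subsheaf of $\HH^q(E)$, then $h^p(T(k))$ is bounded for all $p$.

$(b)$ $h^p(\HH^q(E)(k))$ is bounded for $p\ge2$.

$(c)$ The complex $\tau E$ is bounded at infinity. There is a homomorphism of graded modules $\bH^0(E)\to\bH^0(\tau E)$ whose kernel and cokernel have bounded dimension in degree $k$.
\end{proposition}

\begin{proof}
Put $F:=\HH^q(E)$ and $F':=F/T$. Since $F'$ has no $t$-torsion, the sequence
$$
0\to T/tT\to F/tF\to F'/tF'\to0
$$
is exact. By \eqref{uct}, $T/tT$ embeds in $\HH^q(E|_Z)$, and $T[t]=F[t]$ is a quotient of $\HH^{q-1}(E|_Z)(1)$. So Proposition~\ref{P1} applies. It gives $(a)$, and shows that $T/tT$ and $F[t]$ are bounded for every $q$. By \eqref{uct} and Lemma~\ref{L3}, the sheaves $F/tF$ and $F'/tF'$ are bounded too.

The exact sequence $0\to F'(-1)\to F'\to F'/tF'\to0$ and (P1) give
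$$
h^p(F'(k))\le\sum_{j>k}h^{p-1}\bigl((F'/tF')(j)\bigr),\qquad p\ge2 .
$$
The terms vanish once $j$ exceeds the regularity of $F'/tF'$, so the sum is bounded. Together with $(a)$, this proves $(b)$.

Since all the sheaves $F/tF$ and $F[t]$ are bounded, \eqref{uct} shows that $\tau E$ is bounded at infinity. Finally, $\bH^0(E)=\bH^0(\tau_{\le0}E)$, and there is an exact sequence
$$
\bH^0(\tau_{\le-2}E)\to\bH^0(\tau_{\le0}E)\to\bH^0(\tau E)\to\bH^1(\tau_{\le-2}E).
$$
The outer terms are filtered by subquotients of the modules $\bH^p(\HH^q(E))$ with $2\le p\le m$ and $p+q\in\{0,1\}$. So $(c)$ follows from $(b)$.
\end{proof}

\section{Stability}\label{S4}

We can now prove our main positive result. The proof attaches a complex to an approximate representation, truncates it, dualizes it and truncates it again. Lemma~\ref{L1} then shows that what remains is finite-dimensional away from infinity.

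\begin{theorem}\label{T1}
Let $A$ be the Weyl algebra $A_n$ with $n\ge3$, or the enveloping algebra of a Lie algebra all of whose nonzero coadjoint orbits have dimension at least $6$. Then $A$ is polynomially stable.
\end{theorem}

It is convenient to use the following terminology. A \emph{pair} $(M_0,M_1)$ consists of two finite-dimensional spaces and a linear map $\tA_1\to\Hom(M_0,M_1)$, where $\tA_1=\g\oplus\C t$. Two consecutive components of a graded module form a pair. We write $(M_0,M_1)\approx(N_0,N_1)$ if there are linear maps $f_i:M_i\to N_i$, with kernels and cokernels of bounded dimension, such that $f_1z-zf_0$ has bounded rank for all $z\in\tA_1$. Each $f_i$ has an inverse up to maps of bounded rank, so this relation is symmetric. It is also transitive, and it is preserved by passing to the dual pairs $(M_1^*,M_0^*)$.

\begin{proof}[Proof of Theorem~\ref{T1}]
Let $\rho:\g\to\End(V)$ have defect at most $r$. Make $(V,V)$ a pair by letting $t$ act as the identity and $\g$ act by $\rho$. It suffices to show that
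\begin{equation}\label{goal}
(V,V)\approx(U_0,U_1)
\end{equation}
for a graded left $\tA$-module $\bigoplus_k U_k$ on which $t$ is bijective. Indeed, identifying the $U_k$ by means of $t$, we then get a finite-dimensional $A$-module $U$. The maps $f_0$ and $f_1$ in \eqref{goal} differ by a map of bounded rank, so $\phi:=f_0$ satisfies Definition~\ref{D2}.

\smallskip
\emph{Step 1: the complex.} Let $W\subseteq V$ be the sum of the images of all $\Omega(a,b)$, so that $\dim W\le m^2r$. For $k\ge0$ put
$$
W_k:=\sum_{0\le j\le k-2}\rho(\g)^jW,\qquad V_k:=V/W_k .
$$
Then $V_0=V_1=V$, and $\dim W_k$ is bounded for $k\le m$. Let $t$ and $a\in\g$ act from $V_k$ to $V_{k+1}$ by $\id$ and $\rho(a)$. The element $ab-ba-\{a,b\}t^e$ then acts from $V_k$ to $V_{k+2}$ by $\Omega(a,b)$, and this map is zero. So $\bigoplus_{k\ge0}V_k$ is a graded $\tA$-module generated by $V_0$.

Take its minimal free resolution, and let $E$ be the subcomplex spanned by the generators of degree at most $m$. The terms of $E$ are sums of modules $\tA(-l)$ with $0\le l\le m$. For $0\le k\le m$, the sheaves $\OO(k-l)$ have no higher cohomology by (P2), and $E$ agrees with the whole resolution in degree $k$. Therefore
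\begin{equation}\label{window}
H^0(E(k))=V_k,\qquad H^p(E(k))=0\ \ (p\ne0)\qquad\text{for }0\le k\le m,
\end{equation}
compatibly with the action of $\tA$.

For $1\le k\le m$, the hypercohomology of $E|_Z(k)$ is that of the cone of $t:V_{k-1}\to V_k$. Thus it is $W_k/W_{k-1}$, placed in degree $-1$. Beilinson's resolution of the diagonal \cite{Be} gives a spectral sequence
$$
E_1^{p,q}=H^q\bigl(E|_Z(m+p)\bigr)\otimes\Omega_Z^{-p}(-p)\ \Longrightarrow\ \HH^{p+q}(E|_Z)(m),\qquad 1-m\le p\le0 .
$$
It has one nonzero row, which consists of bounded sheaves. By Lemma~\ref{L3}, $E$ is bounded at infinity. By \eqref{window} and Proposition~\ref{P2}$(c)$,
\begin{equation}\label{first}
(V,V)\approx\bigl(H^0(\tau E),\,H^0(\tau E(1))\bigr).
\end{equation}

\emph{Step 2: duality.} Discarding the graded components of degree less than $2$ does not change $\tau E$ as a complex of sheaves. So we may replace $\tau E$ by a finite complex $K$ whose terms are sums of modules $\tA(-l)$ with $l\ge2$. Consider the complex of right modules
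$$
G:=\Hom_{\tA}(K,\tA)(-m-1)[m].
$$
Let $k\in\{0,1\}$. The sheaves $\OO(k-l)$ have cohomology only in degree $m$. Hence $H^0(K(k))$ is the degree $k$ part of the cohomology module $H^{-m}(\bH^m(\OO)\otimes_{\tA}K)$. By (P2), the graded dual of this module is the zeroth cohomology module of $G$, twisted by $\nu$.

The terms of $G(-k)$ are sums of sheaves $\OO(l-k-m-1)$. These have no higher cohomology, because $l-k\ge1$. So the degree $-k$ part of the zeroth cohomology module of $G$ is $H^0(G(-k))$. We conclude that, up to the twist by $\nu$, the pair
\begin{equation}\label{dualpair}
\bigl(H^0(G(-1)),\,H^0(G)\bigr)
\end{equation}
is dual to the right side of \eqref{first}.

Up to a shift and a twist, $G|_Z$ is the derived dual of $K|_Z$. Its cohomology sheaves are computed by a spectral sequence with $m$ columns and terms $\mathcal{E}xt^p(\HH^{-q}(K|_Z),\OO_Z)$. By Lemma~\ref{L3}, $G$ is bounded at infinity.

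\smallskip
\emph{Step 3: the representation.} Put $F^q:=\HH^q(G)$. The complex $K^\circ$ has cohomology modules $M^{-1}$ and $M^0$, in degrees $-1$ and $0$ only. So there are exact sequences
$$
\Ext_A^{m+q}(M^0,A)\to(F^q)^\circ\to\Ext_A^{m+q-1}(M^{-1},A).
$$
By Lemma~\ref{L1}, $(F^q)^\circ$ is finite-dimensional for $q=-1,0$.

For these $q$, let $T^q$ be the $t$-torsion of $F^q$. The sheaf $F^q/T^q$ is represented by a graded module without $t$-torsion, whose components form an increasing chain of subspaces of $(F^q)^\circ$. The chain stabilizes, so $t$ is an isomorphism on the sheaf $F^q/T^q$. Consequently $t$ is bijective on each $\bH^p(F^q/T^q)$. By (P1), these modules vanish for $p>0$.

It now follows from Proposition~\ref{P2}$(a)$ that $h^p(F^{-1}(k))$ is bounded for $p>0$ and $k=-1,0$. Consider the homomorphisms
$$
\bH^0(G)\to\bH^0(\tau G)\to\bH^0(F^0)\to\bH^0(F^0/T^0).
$$
In degrees $-1$ and $0$, each has kernel and cokernel of bounded dimension. For the first, this is Proposition~\ref{P2}$(c)$. The second has kernel $\bH^1(F^{-1})$, and its cokernel embeds in $\bH^2(F^{-1})$. The third has kernel $\bH^0(T^0)$, and its cokernel embeds in $\bH^1(T^0)$.

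Thus the pair \eqref{dualpair} is equivalent to the pair formed by the components of degrees $-1$ and $0$ of the right module $\bH^0(F^0/T^0)$, on which $t$ is bijective. Twisting by $\nu$, which fixes $t$, and taking duals, we get \eqref{goal}.
\end{proof}

An approximate representation of $A_n$ with $n\ge3$ restricts to one of $A_3$. This gives the lower bound in \eqref{i2}, with an exponent independent of $n$.

\begin{corollary}\label{C1}
There is an absolute constant $C$ such that, for all $n\ge3$ and $r\ge2$, every approximate representation of $A_n$ of defect at most $r$ has dimension at most $r^C$.
\end{corollary}

\section{Existence}\label{S5}

In this section we show that Corollary~\ref{C1} is far from true for $n=2$. We first describe a general way of getting approximate representations from surfaces. We then look for a line bundle with large cohomology that has small degree on every curve along which our operators have poles.

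\subsection{Cohomology of surfaces}
Let $\LL$ be a line bundle on a smooth projective surface $\Sigma$, and let $B$ be an effective divisor. Put
$$
\beta:=\sum_{k=1,2}\bigl(h^0+h^1\bigr)\bigl(\LL(kB)|_B\bigr).
$$

\begin{lemma}\label{L4}
Suppose that $A$ acts on the rational sections of $\LL$, and that every $a\in\g$ maps the sheaf $\LL(kB)$ into $\LL((k+1)B)$ for $k=0,1$. Then there is an approximate representation $\rho$ on $H^1(\Sigma,\LL)$ with the following property. If an element $f$ of degree at most $2$ in the tensor algebra of $\g$ annihilates the rational sections, then $\rk\rho(f)\le C\beta$, where $C$ depends only on $m$. In particular, $\rho$ has defect at most $C\beta$.
\end{lemma}

\begin{proof}
Put $V_k:=H^1(\Sigma,\LL(kB))$. Cohomology is a functor on sheaves of vector spaces. So the elements $a\in\g$ and the inclusion $t:\LL(kB)\to\LL((k+1)B)$ induce maps $V_k\to V_{k+1}$, with $ta=at$. The kernels and cokernels of $t:V_0\to V_1$ and $t:V_1\to V_2$ have dimension at most $\beta$. Choose $\sigma:V_1\to V_0$ with $\rk(\id-t\sigma)\le\beta$, and set $\rho(a):=\sigma a$.

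Writing $\equiv$ for equality up to a map of rank at most $\beta$, we have
$$
t^2\rho(a)\rho(b)=t(t\sigma)a\sigma b\equiv ta\sigma b=a(t\sigma)b\equiv ab,\qquad t^2\rho(a)\equiv ta .
$$
Expand $f$ in a basis of $\g$. Then $t^2\rho(f)$ differs by a map of rank $O(\beta)$ from the map $V_0\to V_2$ induced by $f:\LL\to\LL(2B)$, which is zero. Since $\dim\Ker t^2\le2\beta$, the lemma follows.
\end{proof}

\subsection{The second Weyl algebra}

\begin{theorem}\label{T2}
There is a constant $C$ such that $\delta_2(N)\le C(\log N)^2$ for all $N\ge2$.
\end{theorem}

\begin{proof}
\emph{Step 1: the multiplicities.} Write
$$
N+1=\sum_{j=0}^J n_j4^j,\qquad 2\le n_j\le5\ \ (j<J),\qquad 1\le n_J\le5 .
$$
Such an expansion exists, since any integer $M\ge6$ equals $n+4M'$ with $2\le n\le5$ and $M'\ge1$. Take a set $P$ with $2n_j$ elements of \emph{level} $j$ for each $j$. Assign the weight $d_p=2^j$ to half of the elements of level $j$, and the weight $d_p=-2^j$ to the other half. Then $s:=|P|$ satisfies $4\le s=O(\log N)$, and
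\begin{equation}\label{sums}
\sum_p d_p=0,\qquad\frac12\sum_p d_p^2=N+1 .
\end{equation}
If $p$ has level $0$, put $I_p:=\{p\}$. Otherwise put $I_p:=\{p,p',p''\}$, where $p'$ and $p''$ are two distinct elements of weight $-d_p/2$. In both cases
\begin{equation}\label{small}
\Bigl|\sum_{q\in I_p}d_q\Bigr|\le1 .
\end{equation}
When $P$ is ordered by level, the incidence matrix of the sets $I_p$ is unitriangular. So there are numbers $\lambda_p$ such that
\begin{equation}\label{res}
\sum_{p\,:\,q\in I_p}\lambda_p=d_q\qquad\text{for all }q\in P.
\end{equation}

\emph{Step 2: the line bundle.} Choose distinct numbers $x_p\in\C$. Let $\Sigma$ be the blow-up of $\PP^2\supset\C^2$ at the points $(x_p,0)$, with exceptional curves $E_p$. Put
$$
D:=\sum_p d_pE_p,\qquad\LL:=\OO_\Sigma(D).
$$
A section of $\LL$ is a constant function that vanishes along some $E_p$, so $h^0(\LL)=0$. The divisor $K_\Sigma-D$ has degree $-3$ on a general line, so $h^2(\LL)=0$. By the Riemann-Roch theorem and \eqref{sums},
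$$
h^1(\LL)=-1-\tfrac12\,D\cdot(D-K_\Sigma)=N .
$$

Now set
$$
h(x):=\prod_{p\in P}(x-x_p),\qquad f_p(x):=\prod_{q\in I_p}(x-x_q).
$$
Let $\ell\subset\Sigma$ be the line at infinity. Let $\Delta_0$, $\Gamma$ and $\Delta_p$ be the strict transforms of the plane curves $y=0$, $y^2=h(x)$ and $y=f_p(x)$, respectively. These curves are integral and distinct. The first two plane curves pass simply through all the centres of the blow-up, and the third passes simply through those indexed by $I_p$. By \eqref{sums} and \eqref{small},
\begin{equation}\label{deg}
D\cdot\ell=D\cdot\Delta_0=D\cdot\Gamma=0,\qquad|D\cdot\Delta_p|\le1 .
\end{equation}
We take
$$
B:=s\,\ell+\Delta_0+2\Gamma+\sum_p\Delta_p .
$$

\emph{Step 3: the action.} Consider the functions $u:=x$ and $v:=y+h(x)/y$. The vector fields dual to $du$ and $dv$ are
$$
\partial_u=\partial_x-\frac{y\,h'(x)}{y^2-h(x)}\,\partial_y,\qquad
\partial_v=\frac{y^2}{y^2-h(x)}\,\partial_y .
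$$
The form $\theta:=\sum_p\lambda_p\,d\log(y-f_p(x))$ is closed. Therefore the four operators
$$
u,\qquad v,\qquad\nabla_u:=\partial_u+\theta(\partial_u),\qquad\nabla_v:=\partial_v+\theta(\partial_v)
$$
define an action of $A_2$ on $\C(x,y)$. We must check that they map $\OO(D+kB)$ into $\OO(D+(k+1)B)$. This can be done at the generic point of each prime divisor.

At the generic point of $E_p$, use the coordinates $z:=x-x_p$ and $w:=z/y$. Then $u=x_p+z$ and $v=z/w+w\,h(x)/z$. These functions are regular, and their Jacobian equals $h'(x_p)\ne0$ on $E_p=\{z=0\}$. Hence $\partial_u$ and $\partial_v$ are regular there. By \eqref{res}, the form $\theta-d_p\,dz/z$ is also regular. The identity
$$
(d+\theta)(z^{-d_p}g)=z^{-d_p}\bigl(dg+(\theta-d_p\,dz/z)\,g\bigr)
$$
now shows that $\nabla_u$ and $\nabla_v$ preserve $\OO(D)$ at this point.

Away from the exceptional curves, $u$ has a simple pole on $\ell$, while $v$ has a simple pole on $\Delta_0$ and a pole of order $s-1$ on $\ell$. The fields $\partial_u$ and $\partial_v$ have at most simple poles on $\Gamma$ and no other poles. Indeed, $\partial_x$ and $\partial_y$ are regular on $\PP^2$, and the coefficients above are rational functions of degree at most $0$. The form $\theta$ has at most simple poles, on $\ell$ and the $\Delta_p$. So $\nabla_u$ and $\nabla_v$ raise the order of a pole by at most $2$ on $\Gamma$ and by at most $1$ on the other components of $B$, and they create no poles elsewhere. This is what we needed.

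\smallskip
\emph{Step 4: the estimate.} By Lemma~\ref{L4}, it remains to show that $\beta=O(s^2)$. For $k=1,2$, the sheaf $\LL(kB)|_B$ has a filtration with quotients $\OO_\Delta(D+B')$, where $0\le B'\le2B$, and $\Delta$ runs over the components of $B$ counted with multiplicity. A line bundle of degree $d$ on an integral curve of arithmetic genus $g$ has $h^0+h^1\le2|d|+g+1$.

Write $\deg\Delta$ for the degree of the corresponding plane curve. The sum of these degrees, with multiplicities, is at most $7s$. The arithmetic genus of $\Delta$ is at most $(\deg\Delta)^2$. For any two components, equal or not, $|\Delta\cdot\Delta'|\le\deg\Delta\cdot\deg\Delta'$, with the single exception $\Delta_0^2=1-s$. Summing over the filtration and using \eqref{deg}, we get $\beta=O(s^2)$.
\end{proof}

\begin{corollary}\label{C2}
For each $n\ge3$ we have $\delta_n(N)=O\bigl(N^{1-1/\lceil n/2\rceil}(\log N)^2\bigr)$.
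\end{corollary}

\begin{proof}
Put $k:=\lceil n/2\rceil$ and $M:=\lfloor N^{1/k}\rfloor$. Let $V$ be the approximate representation of dimension $M$ given by Theorem~\ref{T2}. Then $V^{\otimes k}$ is an approximate representation of $A_{2k}\supseteq A_n$ with defect $O(M^{k-1}(\log M)^2)$. Add to it a block of zero matrices of size $N-M^k=O(M^{k-1})$.
\end{proof}

\section{Rigidity}\label{S6}

In view of Theorem~\ref{T2}, one might suspect that $\delta_2$ is bounded. We show that it is not. The dimension of $V$ can be expressed as a ``second Chern number'' of the curvature, and this number does not change under deformations. The computation is the algebraic form of the Chern-Weil argument (compare \cite{Q}).

\begin{theorem}\label{T3}
There is a constant $C$ such that every approximate representation of $A_2$ of defect $r\ge1$ has dimension at most $2^{2^{Cr^2}}$.
\end{theorem}

\begin{proof}
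Let $(\omega_{ij})$ be the skew $4\times4$ matrix with $\omega_{12}=\omega_{34}=1$ and all other entries above the diagonal zero. We are given operators $X_1,\dots,X_4$ on a space $V$ of dimension $N$, such that the operators $\Omega_{ij}:=[X_i,X_j]-\omega_{ij}$ have rank at most $r$.

For two skew families of operators $\Phi_{ij}$ and $\Theta_{ij}$, define the symmetric pairing
$$
\langle\Phi,\Theta\rangle:=\sum_{\sigma\in S_4}\mathrm{sgn}(\sigma)\Tr\bigl(\Phi_{\sigma(1)\sigma(2)}\Theta_{\sigma(3)\sigma(4)}\bigr).
$$
For operators $Y_1,\dots,Y_4$, put $(D_XY)_{ij}:=[X_i,Y_j]-[X_j,Y_i]$. Suppose that $\Theta$ satisfies the Bianchi identity
\begin{equation}\label{bianchi}
[X_i,\Theta_{jk}]+[X_j,\Theta_{ki}]+[X_k,\Theta_{ij}]=0 .
\end{equation}
Since $\Tr([X_i,Y_j]\Theta_{kl})=-\Tr(Y_j[X_i,\Theta_{kl}])$, we then have
\begin{equation}\label{stokes}
\langle D_XY,\Theta\rangle=0\qquad\text{for all }Y .
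\end{equation}
The families $\omega$, $D_XX$ and $\Omega=\frac12D_XX-\omega$ all satisfy \eqref{bianchi}. Hence
\begin{equation}\label{chern}
\langle\Omega,\Omega\rangle=\langle\omega,\omega\rangle=8N .
\end{equation}

Next, we compress the data to a space of dimension $O(r)$. Put $I:=\sum\im\Omega_{ij}$ and $K:=\bigcap\Ker\Omega_{ij}$. Then $I':=I+\sum X_iI$ has dimension at most $30r$, and $K':=K\cap\bigcap X_i^{-1}K$ has codimension at most $30r$. Choose a projector $\Pi$ whose kernel is a complement of $I'\cap K'$ in $K'$ and whose image contains $I'$. Its rank $d$ is at most $60r$, and
$$
\Pi\,\Omega_{kl}=\Omega_{kl}=\Omega_{kl}\Pi,\qquad
\Pi X_i\Omega_{kl}=X_i\Omega_{kl},\qquad
\Omega_{kl}X_i\Pi=\Omega_{kl}X_i .
$$

Let $\mathcal Z_d$ be the affine scheme of collections of $d\times d$ matrices $(X_i,\ \Omega_{ij}=-\Omega_{ji})$ such that $\Omega$ satisfies \eqref{bianchi} and
\begin{equation}\label{local}
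G_{ij}\Omega_{kl}=\Omega_{kl}G_{ij}=0,\qquad\text{where}\quad G_{ij}:=[X_i,X_j]-\omega_{ij}-\Omega_{ij},
\end{equation}
for all $i,j,k,l$. By the properties of $\Pi$, the operators $\Pi X_i\Pi$ and $\Omega_{ij}$ on $\im\Pi$ define a point of $\mathcal Z_d$. By \eqref{chern}, the function $\psi:=\langle\Omega,\Omega\rangle$ takes the value $8N$ at this point.

We claim that $\psi$ takes only finitely many values on $\mathcal Z_d$. Let $(\dot X,\dot\Omega)$ be a Zariski tangent vector at any point. Then $\dot\Omega=D_X\dot X-\dot G$, so \eqref{stokes} gives $\dot\psi=-2\langle\dot G,\Omega\rangle$. Differentiating \eqref{local}, we find
$$
\Omega_{kl}\dot G_{ij}\Omega_{kl}=-\Omega_{kl}G_{ij}\dot\Omega_{kl}=0 .
$$
Choose a matrix $L$ with $\Omega_{kl}L\Omega_{kl}=\Omega_{kl}$. Then $\Tr(\dot G_{ij}\Omega_{kl})=\Tr(\Omega_{kl}\dot G_{ij}\Omega_{kl}L)=0$. So $\dot\psi=0$, and $\psi$ is constant on each irreducible component of $\mathcal Z_d$. This proves the claim, and already shows that $N$ is bounded in terms of $r$.

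To make the bound explicit, we use effective quantifier elimination (\cite{BPR}, Theorem~14.16). Suppose that a subset of $\mathbb R^{k+1}$ is defined by integer polynomials of degree at most $3$, with coefficients of bit size at most $b$. Then its projection to $\mathbb R$ is defined by sign conditions on integer polynomials whose coefficients have bit size at most $b\,2^{O(k)}$. Apply this to the graph of $\mathrm{Re}\,\psi$ over $\mathcal Z_d$, for which $k=20d^2$ and $b=O(1)$. The projection is a finite set, so each of its points is a root of one of the nonzero polynomials obtained. Cauchy's bound for the roots gives $8N\le2^{2^{O(d^2)}}$.
\end{proof}

Theorems~\ref{T2} and \ref{T3} give \eqref{i1}, and Corollaries~\ref{C1} and \ref{C2} give \eqref{i2}.

\section{Semisimple Lie Algebras}\label{S7}

We now combine the preceding results to decide which semisimple Lie algebras are polynomially stable. The algebras $\fsl_2$ and $\fsl_3$ turn out to behave like $A_1$, while $\fsp_4$ inherits the examples of Theorem~\ref{T2}.

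\begin{theorem}\label{T4}
Let $\g$ be a complex semisimple Lie algebra. Then $U(\g)$ is polynomially stable if and only if $\g$ has no simple factor isomorphic to $\fsl_2$, $\fsl_3$ or $\fsp_4$.

If $\g$ has such a factor, there are a constant $c>0$ and approximate representations of arbitrarily large dimension $N$ that are not $cN$-close to any representation. They can be chosen with defect $O(1)$ if the factor is $\fsl_2$ or $\fsl_3$, and with defect $O((\log N)^2)$ if it is $\fsp_4$.
\end{theorem}

\begin{proof}
The smallest dimension of a nonzero coadjoint orbit of a simple Lie algebra is that of the minimal nilpotent orbit. It equals $2h^\vee-2$, where $h^\vee$ is the dual Coxeter number (see \cite{Wa}). It is less than $6$ only for $\fsl_2$, $\fsl_3$ and $\fsp_4$. So the positive statement follows from Theorem~\ref{T1}.

For the negative statement we use central characters, as in \cite{Ba}. Let $\kappa$ be the Casimir element of the factor in question, written as a quadratic tensor. Let $\gamma$ be a number that is not an eigenvalue of $\kappa$ on any finite-dimensional module. Suppose that $\rho$ has dimension $N$ and is $R$-close to a representation $\pi$. Then $(\pi(\kappa)-\gamma)\phi$ and $\phi(\rho(\kappa)-\gamma)$ differ by a map of rank $O(R)$. Since $\pi(\kappa)-\gamma$ is invertible, we get
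$$
N\le\rk(\rho(\kappa)-\gamma)+O(R).
$$
It therefore suffices to construct approximate representations of the three simple algebras, of unbounded dimension, for which both the defect and $\rk(\rho(\kappa)-\gamma)$ have the stated order. We then let the other factors of $\g$ act by zero.

\smallskip
\emph{The case of $\fsl_2$.} Take the Verma module of highest weight $-1/2$, and compress the action to its first $N$ weight spaces. The Casimir element acts on the Verma module by a negative scalar $\gamma$. After compression, the commutation relations and the relation $\kappa=\gamma$ hold up to rank one.

\smallskip
\emph{The case of $\fsp_4$.} Embed $\fsp_4$ in $A_2$ as the space of symmetrized quadratic elements. The Casimir element maps to an $\fsp_4$-invariant element of $A_2$, hence to a scalar $\gamma$. We compute it on the oscillator module of highest weight $(-\frac12,-\frac12)$. The Weyl vector is $(2,1)$, so in the standard normalization $\gamma=(\frac32)^2+(\frac12)^2-5<0$. Now substitute the matrices of Theorem~\ref{T2} into the quadratic elements. Any fixed relation of $A_2$ holds for these matrices up to rank $O((\log N)^2)$. This applies to the commutation relations of $\fsp_4$ and to $\kappa=\gamma$.

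\smallskip
\emph{The case of $\fsl_3$.} Let $\Sigma:=\PP^1\times\PP^1$, with coordinates $(w,z)$. Let $\mathbf u(z)$ and $\mathbf v(z)$ be general triples of cubic polynomials. Then $\mathbf u+w\mathbf v$ defines a morphism $\mu:\Sigma\to\PP^2$ with $\mu^*\OO(1)=\OO(1,3)$. Its ramification divisor $\Gamma$ has bidegree $(1,7)$ and is given by $\det(\mathbf u,\mathbf v,\mathbf u'+w\mathbf v')=0$. It contains a line $z=z_0$ only if both $\mathbf u'(z_0)$ and $\mathbf v'(z_0)$ lie in the span of $\mathbf u(z_0)$ and $\mathbf v(z_0)$. This is a condition of codimension two, so for general $\mathbf u,\mathbf v$ it holds at no $z_0\in\PP^1$. Hence $\Gamma$ is a smooth rational curve.

For odd $j>0$, put $\LL:=\OO(j,-7j)$ and $\lambda:=7j/2$. Then
$$
h^1(\LL)=(j+1)(7j-1),\qquad\deg\LL|_\Gamma=0,\qquad
\LL^{\otimes2}\cong\mu^*\OO(7j)\otimes\OO(-5j\Gamma).
$$
Let $f$ be a local generator of $\LL$, and $g$ a local generator of $\OO_{\PP^2}(1)$. Then $f^2=\eta\,\mu^*g^{7j}$, where $\eta$ is a local equation of $5j\Gamma$. An element $a\in\fsl_3$ gives a vector field on $\PP^2$, which lifts to a field $\xi_a$ on $\Sigma$ with at most a simple pole on $\Gamma$. Let $a$ act on the rational sections of $\LL$ by
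$$
a(\varphi f):=\Bigl(\xi_a(\varphi)+\varphi\,\frac{\xi_a(\eta)}{2\eta}+\lambda\,\varphi\,\mu^*\Bigl(\frac{a(g)}{g}\Bigr)\Bigr)f .
$$
Away from $\Gamma$, we may identify $f$ analytically, up to sign, with $\eta^{1/2}\mu^*g^{\lambda}$. The formula then becomes the usual action of $\fsl_3$ on homogeneous functions of degree $\lambda$ in three variables. So it is independent of the choices and defines an action.

Normalize $\kappa$ so that it acts by the integer $p^2+pq+q^2+3p+3q$ on the module of highest weight $(p,q)$. Then it acts on the rational sections of $\LL$ by $\gamma=\lambda(\lambda+3)$, which is not an integer. Lemma~\ref{L4} applies with $B=2\Gamma$. The number $\beta$ is bounded independently of $j$, because $\LL$ is trivial on $\Gamma$. Hence the defect and $\rk(\rho(\kappa)-\gamma)$ stay bounded as $j\to\infty$.
\end{proof}

\noindent
Our results leave the following questions open.

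1. The bounds in \eqref{i1} and \eqref{i2} separate the cases $n=1$, $n=2$ and $n\ge3$, but they do not determine the order of growth of $\delta_n$. We expect $\delta_2(N)$ to be at least a positive power of $\log N$. The exponent in Theorem~\ref{T1} is effective, but we have not tried to optimize it.

2. For $\fsl_2$ and $\fsl_3$, no function of the defect bounds the distance to a representation. For $\fsp_4$, Theorem~\ref{T4} shows only that such a function would have to grow at least like $e^{c\sqrt r}$. Theorem~\ref{T3} suggests that one exists, but we have not proved this.

\begin{thebibliography}{KKO}

\bibitem[AZ]{AZ} M.~Artin and J.~J.~Zhang, \emph{Noncommutative projective schemes}, Adv. Math. \textbf{109} (1994), 228--287.

\bibitem[Ba]{Ba} B.~Bachner, \emph{Uniform rank metric stability of Lie algebras and groups}, arXiv:2408.15614.

\bibitem[BPR]{BPR} S.~Basu, R.~Pollack and M.-F.~Roy, \emph{Algorithms in Real Algebraic Geometry}, 2nd ed., Springer, 2006.

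\bibitem[BBG]{BBG} T.~Bauer, G.~Blachar and B.~Greenfeld, \emph{Rank-stability of polynomial equations}, arXiv:2401.04676.

\bibitem[Be]{Be} A.~Beilinson, \emph{Coherent sheaves on $\PP^n$ and problems of linear algebra}, Funct. Anal. Appl. \textbf{12} (1978), 214--216.

\bibitem[BC]{BC} Yu.~Berest and O.~Chalykh, \emph{$\mathsf A_\infty$-modules and Calogero-Moser spaces}, J. Reine Angew. Math. \textbf{607} (2007), 69--112.

\bibitem[BW1]{BW1} Yu.~Berest and G.~Wilson, \emph{Automorphisms and ideals of the Weyl algebra}, Math. Ann. \textbf{318} (2000), 127--147.

\bibitem[BW2]{BW2} Yu.~Berest and G.~Wilson, \emph{Ideal classes of the Weyl algebra and noncommutative projective geometry} (with an appendix by M.~Van den Bergh), Int. Math. Res. Not. (2002), no.~26, 1347--1396.

\bibitem[Bj]{Bj} J.-E.~Bj\"ork, \emph{Rings of Differential Operators}, North-Holland, 1979.

\bibitem[EG]{EG} G.~Elek and \L.~Grabowski, \emph{Almost commuting matrices with respect to the rank metric}, Groups Geom. Dyn. \textbf{15} (2021), 1059--1083.

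\bibitem[G]{G} O.~Gabber, \emph{The integrability of the characteristic variety}, Amer. J. Math. \textbf{103} (1981), 445--468.

\bibitem[KKO]{KKO} A.~Kapustin, A.~Kuznetsov and D.~Orlov, \emph{Noncommutative instantons and twistor transform}, Comm. Math. Phys. \textbf{221} (2001), 385--432.

\bibitem[KP]{KP} D.~Kazhdan and A.~Polishchuk, \emph{Almost invariant subspaces and operators}, arXiv:2107.08085.

\bibitem[KZ]{KZ} D.~Kazhdan and T.~Ziegler, \emph{Approximate cohomology}, arXiv:1702.01308.

\bibitem[Kl]{Kl} S.~Kleiman, \emph{Les th\'eor\`emes de finitude pour le foncteur de Picard}, SGA~6, Expos\'e XIII, Lecture Notes in Math. \textbf{225}, Springer, 1971.

\bibitem[LeB]{LeB} L.~Le Bruyn, \emph{Moduli spaces for right ideals of the Weyl algebra}, J. Algebra \textbf{172} (1995), 32--48.

\bibitem[M]{M} D.~Mumford, \emph{Lectures on Curves on an Algebraic Surface}, Princeton University Press, 1966.

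\bibitem[PR]{PR} A.~Polishchuk and J.~Ryan, \emph{Almost invariant elements in modular lattices and subspaces}, arXiv:2612.00906.

\bibitem[Q]{Q} D.~Quillen, \emph{Algebra cochains and cyclic cohomology}, Publ. Math. IH\'ES \textbf{68} (1988), 139--174.

\bibitem[Wa]{Wa} W.~Wang, \emph{Dimension of a minimal nilpotent orbit}, Proc. Amer. Math. Soc. \textbf{127} (1999), 935--936.

\bibitem[W]{W} G.~Wilson, \emph{Collisions of Calogero-Moser particles and an adelic Grassmannian}, Invent. Math. \textbf{133} (1998), 1--41.

\bibitem[Y]{Y} A.~Yekutieli, \emph{Dualizing complexes over noncommutative graded algebras}, J. Algebra \textbf{153} (1992), 41--84.

\end{thebibliography}

\end{document}
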